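\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,esint}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\loc{{\rm loc}}
\def\diam{\mathop{\rm diam}}
\def\ez{\epsilon}
\def\lz{\lambda}
\def\sz{\sigma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Two-phase free boundary problems\\ under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
{\bf Abstract}. Let $(X,d,\mu)$ be an $RCD(K,N)$ space, possibly collapsed. Using energies weighted by the heat kernel, we prove an Alt--Caffarelli--Friedman monotonicity formula and a Caffarelli--Jerison--Kenig estimate on $X$. We deduce that minimizers of the two-phase Bernoulli functional are locally Lipschitz, and that their sign-changing blow-ups are two-plane solutions. In particular, minimizers in an arbitrary convex domain of $\rr^n$ are Lipschitz up to the Neumann boundary. This settles a problem left open by Beck, Jerison and Raynor.
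\end{minipage}
\end{center}

\section{Introduction}

The regularity theory of two-phase free boundary problems began with Alt, Caffarelli and Friedman \cite{acf}, who derived the Lipschitz continuity of minimizers in $\rr^n$ from a monotonicity formula for two subharmonic functions with disjoint supports. Caffarelli \cite{ca} found a parabolic formula, and bounded right-hand sides were admitted in \cite{cjk,ep}. Teixeira and Zhang \cite{tz1,tz2} carried these results to Riemannian manifolds, with constants that depend on the curvature tensor and its derivatives.

Less is known under a lower Ricci curvature bound alone. On $RCD(K,N)$ spaces the one-phase problem was treated by Chan, Zhang and Zhu \cite{czz} and by Lin \cite{lin1}, and a two-phase monotonicity formula at the vertex of a cone was proved by Lin \cite{lin2}. Even the model case of a convex domain with the Neumann condition has been open. In the plane, the Lipschitz bound is due to Gemmer, Moon and Raynor \cite{gmr}. Hosle \cite{ho} has recently recovered it, and has obtained bounds in positively curved settings in terms of the total integral curvature. In higher dimensions, Beck, Jerison and Raynor \cite{bjr} proved the Lipschitz bound under a Dini condition on the rate at which the domain approaches its tangent cones. They showed that this condition can fail when $n\ge3$, and left the general case open; see also \cite{bds,bj} for convex cones. Here we prove the monotonicity formula and the Lipschitz bound on every $RCD(K,N)$ space, and hence in every convex domain.

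From now on $(X,d,\mu)$ is an $RCD(K,N)$ space \cite{ags,gi15} with more than one point, $\mu$ has full support, $K\le0$ and $1<N<\infty$. We write $H^{1,2}$ for the Sobolev spaces, $Du\cdot Dv$ for the inner product of gradients, and $T_t=e^{t\Delta}$ for the heat semigroup. The inequality $\Delta u\ge-f$ in an open set $\Omega$ means that
$$\int_\Omega Du\cdot D\xi\,d\mu\le\int_\Omega f\xi\,d\mu$$
for all Lipschitz $\xi\ge0$ with compact support in $\Omega$. Put
$$\sz(t)=\frac{1-e^{-2Kt}}{K},\qquad \rho(t)=\frac{e^{2Kt}-1}{2K},$$
with $\sz(t)=2t$ and $\rho(t)=t$ when $K=0$. Note that $\rho'/\rho=2/\sz$. We call $(u_+,u_-)$ a {\it disjoint pair} if $u_\pm\ge0$ and $u_+u_-=0$ almost everywhere.

Our first result is the monotonicity formula.

\begin{thm}\label{t1.1}
Let $x_0\in X$, and let $u_\pm\in H^{1,2}_\loc(X)$ be a disjoint pair of non-zero functions with $\Delta u_\pm\ge0$ and $u_\pm\le Ae^{Ad(x_0,\cdot)}$ for some $A$. Set
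$$H_\pm(t)=T_t(u_\pm^2)(x_0),\qquad J_\pm(t)=\frac1{\rho(t)}\int_0^tT_s(|Du_\pm|^2)(x_0)\,ds.$$

(i) The functions $J_+J_-$ and $H_+H_-/\rho^2$ are finite, $C^1$ and nondecreasing on $(0,\infty)$.

(ii) Let $K=0$, and suppose that one of these two functions has a critical point. Then $X$ is isomorphic to a product $\rr\times Z$, with $x_0\in\{0\}\times Z$, and there are $a,b>0$ such that
$$u_+(s,z)=as^+,\qquad u_-(s,z)=bs^-.$$
\end{thm}

The local version below allows right-hand sides and requires no continuity.

\begin{thm}\label{t1.2}
Let $B=B(x_0,R)$, and let $u_\pm\in H^{1,2}(B)\cap L^\infty(B)$ be a disjoint pair with $\Delta u_\pm\ge-f_\pm$ in $B$, for constants $f_\pm\ge0$. Put $M_\pm=R^{-1}\|u_\pm\|_{L^\infty(B)}+Rf_\pm$. Then there is $C=C(N,KR^2)$ such that, for $B_r=B(x_0,r)$ and $0<r\le R/4$,
$$\frac{\|u_+\|_{L^\infty(B_r)}\|u_-\|_{L^\infty(B_r)}}{r^2}
+\left(\fint_{B_r}|Du_+|^2d\mu\fint_{B_r}|Du_-|^2d\mu\right)^{1/2}\le CM_+M_-.$$
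\end{thm}

Doubling and a Poincar\'e inequality are not enough for this. In an example of Koskela, Rajala and Shanmugalingam \cite{krs}, the function $u={\rm sgn}(x)\sqrt{|x|}$ is harmonic for the measure $\sqrt{|x|}\,dx\,dy$, and the pair $u^\pm$ violates the estimate.

We turn to the two-phase Bernoulli functional
$$\mathcal F(v,U)=\int_U\left(|Dv|^2+q_+\chi_{\{v>0\}}+q_-\chi_{\{v<0\}}+G(x,v)\right)d\mu.$$
Here $q_\pm$ and $G$ are Borel functions, and there are constants $\kappa,f\ge0$ with
$$|q_\pm|\le\kappa^2,\qquad G(x,0)=0,\qquad|G(x,s)-G(x,s')|\le2f|s-s'|.$$
A function $u\in H^{1,2}_\loc(\Omega)$ is a {\it local minimizer} if $\mathcal F(u,B)\le\mathcal F(v,B)$ for all balls $B\subset\subset\Omega$ and all $v\in u+H^{1,2}_0(B)$.

\begin{thm}\label{t1.3}
Every local minimizer $u$ is locally Lipschitz in $\Omega$. If $B=B(y_0,R)$, $R\le\diam X$ and $2B\subset\subset\Omega$, then
$$\||Du|\|_{L^\infty(B)}\le C(N,KR^2)\left(\frac1R\fint_{2B}|u|\,d\mu+\kappa+fR\right).$$
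\end{thm}

Suppose that $u(x_0)=0$ and $r_j\to0$. Along a subsequence, the spaces
$$X_j=\big(X,\ d/r_j,\ \mu/\mu(B(x_0,r_j)),\ x_0\big)$$
converge in the pointed measured Gromov--Hausdorff sense to an $RCD(0,N)$ space $(Y,d_Y,\mu_Y,y_0)$, and $u/r_j$ converges locally uniformly to a function $u_\infty$ on $Y$. We call $(Y,u_\infty)$ a {\it blow-up} at $x_0$. When $X$ is collapsed, $Y$ need not be a cone.

\begin{thm}\label{t1.4}
Let $u$ be a local minimizer with $u(x_0)=0$.

(i) Either no blow-up at $x_0$ changes sign, or every blow-up has the form
$$Y=\rr\times Z,\qquad u_\infty(s,z)=as^+-bs^-,\qquad a,b>0,$$
with $ab$ independent of the blow-up.

(ii) In the second case, if $q_\pm$ are continuous at $x_0$, then $a^2-b^2=q_+(x_0)-q_-(x_0)$. Hence $a$ and $b$ are independent of the blow-up.

(iii) The second case occurs whenever $x_0\in\partial\{u>0\}\cap\partial\{u<0\}$ and $q_\pm\ge q_0>0$ near $x_0$.
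\end{thm}

Theorem \ref{t1.3} contains the solution of the problem from \cite{bjr}. The constant does not depend on the domain, not even on its Lipschitz character.

\begin{cor}\label{c1.1}
Let $U\subset\rr^n$ be a bounded convex domain, $F\subset\overline U$ a closed set and $Q\in L^\infty(U)$. Let $u$ minimize $\int_U(|\nabla v|^2+Q\chi_{\{v>0\}})\,dx$ among the $v\in H^1(U)$ with prescribed values on $F$. If $B=B(y_0,R)$, where $y_0\in\overline U$, $R\le\diam U$ and $\overline{2B}\cap F=\emptyset$, then
$$\|\nabla u\|_{L^\infty(U\cap B)}\le C(n)\left(\frac1R\fint_{U\cap2B}|u|\,dx+\|Q\|_{L^\infty}^{1/2}\right).$$
\end{cor}

The method also handles more than two phases. The next statement extends a Euclidean theorem of Conti, Terracini and Verzini \cite{ctv}. In it, $\lz_1$ denotes the first Dirichlet eigenvalue.

\begin{cor}\label{c1.2}
Let $X$ be compact and $k\ge2$. Then $\sum_{i=1}^k\lz_1(U_i)$ attains its minimum among $k$-tuples of disjoint nonempty open sets. For every minimizer, the nonnegative first eigenfunctions, extended by zero, are Lipschitz on $X$.
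\end{cor}

Our approach comes from the proof of the Lipschitz continuity of Cheeger-harmonic functions in \cite{krs} and in Jiang's paper \cite{ji}, which builds on Caffarelli and Kenig \cite{ck}. There, with $\psi$ a cut-off function, the functional
$$\frac1t\int_0^tT_s(|D(u\psi)|^2)(x_0)\,ds$$
is shown to be almost monotone. The reason is that a curvature bound gives the heat kernel measures a Poincar\'e inequality with the Gaussian constant, up to lower order terms.

We apply this idea to the product of two such functionals. The Poincar\'e inequality is replaced by an inequality for two disjoint sets, which follows from the isoperimetric inequality of Bakry and Ledoux \cite{bl} for heat kernel measures. In $\rr^n$ this is Caffarelli's argument \cite{ca}, with the eigenvalue inequality of Beckner, Kenig and Pipher; see \cite[Chapter 12]{cs}. Metric spheres never appear. This is why no Dini condition is needed: in \cite{bjr} it serves to compare the domain and its spherical slices with those of a cone. We do not study the smoothness of the free boundary itself.

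Section 2 collects the facts we use about $RCD$ spaces and their heat kernels. In Section 3 we prove a parabolic form of Theorem \ref{t1.2}. Section 4 contains the proofs of the results stated above.

The letter $C$ stands for positive constants that may change at each occurrence. We write $\lz B(x,r)=B(x,\lz r)$ and $s^\pm=\max\{\pm s,0\}$. Suprema and infima of Sobolev functions are essential ones.

\section{Preliminaries}

\subsection{Calculus on $RCD$ spaces}

We use the Leibniz rule, the chain rule and the locality of $D$ freely \cite{gi15}. The space $X$ is proper and geodesic, and it satisfies the Bishop--Gromov inequality and a local Poincar\'e inequality \cite{raj}. A Sobolev function with locally bounded gradient has a locally Lipschitz representative.

In the following statements, $B$ is a ball of radius $r\le R$, $f\ge0$ is a constant, and $C=C(N,KR^2)$. The first four inequalities are standard consequences of doubling and the Poincar\'e inequality; see \cite{bm,bb}. If $u\ge0$ and $\Delta u\ge-f$ in $2B$, then
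\begin{gather}
\sup_Bu\le C\left(\fint_{2B}u\,d\mu+fr^2\right),\label{2.1}\\
\fint_B|Du|^2d\mu\le C\left(\frac1{r^2}\fint_{2B}u^2d\mu+f^2r^2\right).\label{2.2}
\end{gather}
If $h\ge0$ is harmonic in $2B$, then
\begin{equation}\label{2.3}
\sup_Bh\le C\inf_Bh.
\end{equation}
There is $\vartheta=\vartheta(N)>1$ such that, if $r\le\frac18\diam X$ and $w\in H^{1,2}_0(B)$, then
\begin{equation}\label{2.4}
\left(\fint_B|w|^{2\vartheta}d\mu\right)^{1/\vartheta}\le Cr^2\fint_B|Dw|^2d\mu.
\end{equation}
On such a ball every $u\in H^{1,2}(B)$ has a {\it harmonic replacement}, that is, a harmonic function $h\in u+H^{1,2}_0(B)$. By \cite[Theorem 3.1]{ji}, if $|\Delta u|\le f$ in $B$, then
\begin{equation}\label{2.5}
\||Du|\|_{L^\infty(\frac1{16}B)}\le C\left(r^{-1}\|u\|_{L^\infty(B)}+fr\right).
\end{equation}

We need Gigli's splitting theorem \cite{gi13} in the following form; see \cite[Lemma 1.21]{abs}.

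\begin{thm}\label{t2.1}
Let $K=0$, and let $w$ be harmonic on $X$ with $|Dw|=1$ a.e. Then $X$ is isomorphic to a metric measure product $\rr\times Z$ in which $w$ is the first coordinate.
\end{thm}

Consider next spaces $X_j\to Y$ as in the definition of a blow-up, with measures $\mu_j$. Let $g_j$ be uniformly Lipschitz functions that converge uniformly to $g$ on converging balls. We say that $g_j\to g$ {\it in energy} if also $|Dg_j|^2\mu_j\to|Dg|^2\mu_Y$ weakly in the open limit ball. The next theorem is taken from \cite{aht} and \cite{ah}.

\begin{thm}\label{t2.2}
The heat kernels of $X_j$ converge locally uniformly to that of $Y$. For $g_j$ as above, every weak limit of $|Dg_j|^2\mu_j$ dominates $|Dg|^2\mu_Y$. If moreover $\|\Delta g_j\|_{L^\infty}\to0$, then $g$ is harmonic and $g_j\to g$ in energy.
\end{thm}

By the second assertion and the parallelogram law, convergence in energy is preserved by linear combinations.

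\subsection{Heat kernels and Gaussian isoperimetry}

Fix $x_0\in X$. Let $p_t=p(t,x_0,\cdot)$ be the heat kernel, which is jointly continuous, and let $\nu_t=p_t\mu$. This is a probability measure. The curve $t\mapsto p_t$ is $C^1$ in $L^2(X)$, with $\partial_tp_t=\Delta p_t$. By \cite{jlz}, for $t\le R^2$ and $C=C(N,KR^2)$,
\begin{equation}\label{2.6}
\frac{e^{-d(x_0,\cdot)^2/3t}}{C\mu(B(x_0,\sqrt t))}\le p_t,\qquad
p_t+\sqrt t\,|Dp_t|\le\frac{Ce^{-d(x_0,\cdot)^2/5t}}{\mu(B(x_0,\sqrt t))}.
\end{equation}
The sharp constants below come from Savar\'e's estimate \cite{sa}
\begin{equation}\label{2.7}
|DT_tg|\le e^{-Kt}T_t|Dg|,\qquad g\in H^{1,2}(X).
\end{equation}

Let $\mathcal W_t$ be the space of $g\in H^{1,2}_\loc(X)$ with $g,|Dg|\in L^2(\nu_t)$, with its natural norm. Since $p_t$ is bounded, a cut-off argument shows that compactly supported Lipschitz functions are dense in $\mathcal W_t$.

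Let $\gamma=\varphi(y)\,dy$ be the standard Gaussian measure on $\rr$. Its isoperimetric profile $\mathcal I$ is given by $\mathcal I(\gamma((y,\infty)))=\varphi(y)$ and $\mathcal I(0)=\mathcal I(1)=0$. It satisfies $\mathcal I\mathcal I''=-1$.

Part (i) of the next lemma is the inequality of Bakry and Ledoux \cite{bl}. We include a proof that uses only \eqref{2.7}. It is a semigroup version of the martingale argument in \cite{chl,bam}.

\begin{lem}\label{l2.1}
(i) If $g:X\to[0,1]$ is Lipschitz with compact support, then
$$\mathcal I\left(\int g\,d\nu_t\right)\le\int\mathcal I(g)\,d\nu_t+\sqrt{\sz(t)}\int|Dg|\,d\nu_t.$$

(ii) If $K=0$ and $g\in\mathcal W_t$, then
$$\int g^2d\nu_t-\left(\int g\,d\nu_t\right)^2\le2\int_0^t\!\!\int(T_{t-s}|Dg|)^2d\nu_s\,ds\le2t\int|Dg|^2d\nu_t.$$
\end{lem}

\begin{proof}
(i) Let $g_\ez=\ez+(1-2\ez)g$ with $0<\ez<1/2$. For $0<s<t$ put
$$F_1=T_{t-s}g_\ez,\qquad F_2=T_{t-s}|Dg_\ez|,\qquad c(s)=2\int_0^se^{-2K(t-\tau)}d\tau,$$
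and let $\Theta(s,y_1,y_2)=(\mathcal I(y_1)^2+c(s)y_2^2)^{1/2}$. The pair $(F_1,F_2)$ takes values in a compact subset of $(0,1)\times\rr$, where $\Theta$ is smooth. The functions $F_1-\ez$, $F_2$ and $\Theta(s,F_1,F_2)-\mathcal I(\ez)$ lie in $H^{1,2}(X)$. Differentiating and integrating by parts, we get
\begin{equation}\label{2.8}
\frac d{ds}\int\Theta(s,F_1,F_2)\,d\nu_s=\int\Big(\partial_s\Theta+\sum_{i,j}\partial_{y_i}\partial_{y_j}\Theta\ DF_i\cdot DF_j\Big)d\nu_s.
\end{equation}
Since $\Theta$ is a norm of the vector $(\mathcal I(y_1),y_2)$, the sum is at least
$$\frac{\mathcal I\mathcal I''}{\Theta}|DF_1|^2=-\frac{|DF_1|^2}{\Theta}.$$
Also $\partial_s\Theta=e^{-2K(t-s)}F_2^2/\Theta$. So \eqref{2.8} is nonnegative by \eqref{2.7}. Let $s\to0$ and $s\to t$, and use $\Theta\ge\mathcal I(F_1)$ and $c(t)=\sz(t)$. This gives
$$\mathcal I(T_tg_\ez(x_0))\le\int\left(\mathcal I(g_\ez)^2+\sz(t)|Dg_\ez|^2\right)^{1/2}d\nu_t.$$
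Now let $\ez\to0$.

(ii) For $g$ Lipschitz with compact support, the same computation gives
$$\frac d{ds}\int(T_{t-s}g)^2d\nu_s=2\int|DT_{t-s}g|^2d\nu_s,$$
and \eqref{2.7} yields the first inequality. By Jensen's inequality, $T_{t-s}$ is a contraction from $L^2(\nu_t)$ to $L^2(\nu_s)$. This gives the second inequality, and extends both to $\mathcal W_t$ by density.
\end{proof}

\section{From isoperimetry to monotonicity}

This section is devoted to the following normalized estimate. Time runs backwards in it, so that it concerns subsolutions of the heat equation. Time-independent functions are a special case.

\begin{thm}\label{t3.1}
Let $B=B(x_0,1)$, and let $\psi:X\to[0,1]$ be a $4$-Lipschitz function with $\psi=1$ on $\frac12B$ and $\psi=0$ outside $\frac34B$. Let
$$u_\pm\in L^2((0,1);H^{1,2}(B))\cap H^1((0,1);L^2(B))$$
be a disjoint pair with $u_\pm\le1$ and $\Delta u_\pm+\partial_tu_\pm\ge-1$ in $B$ for a.e.\ $t$. Set
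$$H_\pm(t)=\int(\psi u_\pm(t))^2d\nu_t,\qquad E_\pm(t)=\int|D(\psi u_\pm(t))|^2d\nu_t.$$
Then there is $C=C(N,K)$ such that, for $0<t<1$,
$$(H_+(t)+t^2)(H_-(t)+t^2)+\int_0^tE_+\,ds\int_0^tE_-\,ds\le Ct^2.$$
\end{thm}

We start with the one-dimensional model. For $\alpha\in\rr$, let $\Lambda(\alpha)$ be the infimum of $\int(w')^2d\gamma/\int w^2d\gamma$ over the non-zero Lipschitz functions $w$ that vanish on $(-\infty,\alpha]$. The following facts are classical; compare \cite[Chapter 12]{cs}.

\begin{lem}\label{l3.1}
The function $\Lambda$ is positive, continuous and nondecreasing, and
$$\Lambda(0)=1,\qquad\Lambda(\sqrt3)=3,\qquad\Lambda(-\sqrt3)\ge1/25.$$
Moreover, $\Lambda(\alpha)+\Lambda(-\alpha)\ge2$, with equality only for $\alpha=0$.
\end{lem}

\begin{proof}
Monotonicity is clear. The polynomials $y$ and $y^3-3y$ are positive Dirichlet eigenfunctions of $-\partial_y^2+y\partial_y$ on $(0,\infty)$ and $(\sqrt3,\infty)$, with eigenvalues $1$ and $3$. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality give $\Lambda(\alpha)\ge\gamma((-\infty,\alpha))$, which exceeds $1/25$ at $\alpha=-\sqrt3$.

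Conjugation by $\sqrt\varphi$ shows that $\Lambda(\alpha)+1/2$ is the lowest Dirichlet eigenvalue of $-\partial_y^2+y^2/4$ on $(\alpha,\infty)$. For a convex potential, the lowest eigenvalue is convex under Minkowski combinations of the domain \cite[Section 6]{brl}. Hence $\Lambda$ is convex, and the inequality follows.

After a translation, the operator becomes $-\partial_y^2+(y+\alpha)^2/4$ on $(0,\infty)$. Its lowest eigenvalue is simple and isolated, hence real analytic in $\alpha$ \cite[Chapter VII]{ka}. Equality at some $\alpha\ne0$ would make $\Lambda$ affine on an interval, and then on $\rr$. This is impossible for a positive nonconstant function.
\end{proof}

The next lemma follows Ehrhard's symmetrization \cite{eh}; see also \cite{bl}.

\begin{lem}\label{l3.2}
If $0\le v\in\mathcal W_t$ and $\nu_t(\{v>0\})\le\gamma((\alpha,\infty))$, then
$$\Lambda(\alpha)\int v^2d\nu_t\le\sz(t)\int|Dv|^2d\nu_t.$$
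\end{lem}

\begin{proof}
Write $\sz=\sz(t)$. Suppose first that $v$ is $L$-Lipschitz with compact support, and that $m=\max v>0$. For $0\le s<m$ put
$$V(s)=\nu_t(\{v>s\})\in(0,1),\qquad W(s)=\int_{\{v\le s\}}|Dv|^2d\nu_t,$$
and define $\tau(s)\ge\alpha$ by $\gamma((\tau(s),\infty))=V(s)$. The function $\tau$ is nondecreasing and right continuous.

Apply Lemma \ref{l2.1}(i) to $g=\min\{(v-s)^+/\ez,1\}$. As $\ez\to0$, we have $\int g\,d\nu_t\to V(s)$ and $\int\mathcal I(g)\,d\nu_t\to0$. Also
$$\left(\int|Dg|\,d\nu_t\right)^2\le\frac{V(s)-V(s+\ez)}\ez\cdot\frac{W(s+\ez)-W(s)}\ez.$$
Thus $\mathcal I(V)^2\le-\sz V'W'$ a.e. Since $\mathcal I(V)=\varphi(\tau)$ and $-V'=\varphi(\tau)\tau'$, this reads
\begin{equation}\label{3.1}
\varphi(\tau)\le\sz\tau'W'\quad\text{a.e.\ on }(0,m).
\end{equation}
As $W'\le-L^2V'$, it follows that $\tau'\ge1/(L\sqrt\sz)$ a.e. Hence $\tau(s_2)-\tau(s_1)\ge(s_2-s_1)/(L\sqrt\sz)$ for $s_1<s_2$.

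Therefore $w(y)=\sup(\{0\}\cup\{s:\tau(s)<y\})$ is Lipschitz and nondecreasing. It vanishes on $(-\infty,\alpha]$, and it satisfies $w(\tau(s))=s$ and $\{w>s\}=(\tau(s),\infty)$. In particular, $\int w^2d\gamma=\int v^2d\nu_t$. The change of variables $s=w(y)$ and \eqref{3.1} give
$$\int(w')^2d\gamma=\int_0^m\frac{\varphi(\tau(s))}{\tau'(s)}\,ds\le\sz\int_0^mW'\,ds\le\sz\int|Dv|^2d\nu_t.$$
This proves the lemma for such $v$.

In general, choose compactly supported Lipschitz functions $v_j\to v$ in $\mathcal W_t$, and fix $\delta>0$ and $\alpha'<\alpha$. Since
$$\nu_t(\{v_j>\delta\})\le\nu_t(\{v>0\})+\nu_t(\{|v_j-v|>\delta\}),$$
the first case applies to $(v_j-\delta)^+$ and $\alpha'$ for large $j$. Let $j\to\infty$, then $\delta\to0$ and $\alpha'\to\alpha$.
\end{proof}

\begin{prop}\label{p3.1}
Let $v_\pm\in\mathcal W_t$ be a disjoint pair, and consider the inequalities
\begin{equation}\label{3.2}
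\lz_\pm\int v_\pm^2\,d\nu_t\le\sz(t)\int|Dv_\pm|^2d\nu_t.
\end{equation}

(i) If both functions are non-zero, then \eqref{3.2} holds with $\lz_\pm=\Lambda(\pm\alpha)$ for some $\alpha\in\rr$.

(ii) In all cases, \eqref{3.2} holds with numbers $\lz_\pm\in[0,3]$ that satisfy one of the conditions
$${\rm(A)}\quad\lz_++\lz_-\ge2\ \text{ and }\ \lz_\pm\ge\tfrac1{25};\qquad\qquad{\rm(B)}\quad\lz_++\lz_-=3.$$
\end{prop}

\begin{proof}
For (i), choose $\alpha$ with $\gamma((\alpha,\infty))=\nu_t(\{v_+>0\})\in(0,1)$. Then $\nu_t(\{v_->0\})\le\gamma((-\alpha,\infty))$, and Lemma \ref{l3.2} applies to both functions.

If $|\alpha|\le\sqrt3$, these numbers lie in $[0,3]$ and satisfy (A), by Lemma \ref{l3.1}. If $\alpha>\sqrt3$ or $v_+=0$, take $(\lz_+,\lz_-)=(3,0)$. In the remaining cases take $(0,3)$.
\end{proof}

\begin{lem}\label{l3.3}
Let $\psi$ be Lipschitz with compact support in a ball $B$. Let $u$ be bounded and belong to $L^2((0,T);H^{1,2}(B))\cap H^1((0,T);L^2(B))$. Define $H$ and $E$ from $\psi u$ as in Theorem \ref{t3.1}. Then $H$ is locally absolutely continuous on $(0,T)$, and
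\begin{equation}\label{3.3}
\tfrac12H'=E+P-\mathcal R\quad\text{a.e.},
\end{equation}
where
\begin{align*}
P&=\int\left(\psi^2up_t\,\partial_tu-Du\cdot D(\psi^2up_t)\right)d\mu,\\
\mathcal R&=\int u^2\left(|D\psi|^2p_t+\psi D\psi\cdot Dp_t\right)d\mu.
\end{align*}
If $u$ does not depend on $t$, then $H$ is $C^1$ and \eqref{3.3} holds everywhere.
\end{lem}

\begin{proof}
Both $(\psi u)^2$ and $p_t$ are locally absolutely continuous curves in $L^2(X)$, and $(\psi u)^2\in H^{1,2}(X)$ for a.e.\ $t$. Hence
$$\tfrac12H'=\int\left(\psi^2up_t\,\partial_tu-\psi^2u\,Du\cdot Dp_t-u^2\psi\,D\psi\cdot Dp_t\right)d\mu.$$
By the Leibniz rule,
$$Du\cdot D(\psi^2up_t)=\psi^2u\,Du\cdot Dp_t+\left(|D(\psi u)|^2-u^2|D\psi|^2\right)p_t.$$
These two identities give \eqref{3.3}. The last assertion holds because $t\mapsto p_t$ is $C^1$ in $L^2(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Put $h_\pm=(H_\pm+t^2)^{1/2}$, so that $t\le h_\pm\le\sqrt2$ and $H_\pm\le h_\pm$. Apply Lemma \ref{l3.3} to $u_\pm$. Testing the differential inequality with $\psi^2u_\pm p_t$ gives
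$$P\ge-\int\psi^2u_\pm\,d\nu_t\ge-h_\pm.$$
Since $D\psi=0$ on $\frac12B$, \eqref{2.6} and the Bishop--Gromov inequality give
$$|\mathcal R|\le Ct^{-(N+1)/2}e^{-1/(20t)}\le Ct.$$
Therefore
\begin{equation}\label{3.4}
h_\pm h_\pm'\ge E_\pm-Ch_\pm\quad\text{a.e.}
\end{equation}
For a.e.\ $t$, take $\lz_\pm$ from Proposition \ref{p3.1}(ii), applied to $\psi u_\pm(t)$. As $1/\sz(t)\ge1/(2t)-|K|/2$, we have
$$E_\pm\ge\frac{\lz_\pm}{2t}(h_\pm^2-t^2)-\frac{3|K|}2H_\pm\ge\frac{\lz_\pm}{2t}h_\pm^2-Ch_\pm.$$
So there is $C_0=C_0(N,K)>0$ such that
\begin{equation}\label{3.5}
h_\pm'\ge\frac{\lz_\pm}{2t}h_\pm-C_0\quad\text{a.e.}
\end{equation}

Let $\Phi=h_+h_-/t$ and $S=h_++h_-\le3$. By \eqref{3.5},
\begin{equation}\label{3.6}
\Phi'\ge\frac{\lz_++\lz_--2}{2t}\,\Phi-\frac{C_0S}t,\qquad
S'+2C_0\ge\frac{\min\{\lz_+,\lz_-\}}{2t}\,S.
\end{equation}
Consider the function
$$\Psi=\Phi+50C_0(S+2C_0t).$$
At times when (A) holds, \eqref{3.6} gives $\Psi'\ge-C_0S/t+C_0S/t=0$. At times when (B) holds, it gives $\Psi'\ge(\Phi-6C_0)/(2t)$. Put $M_0=6C_0+50C_0(3+2C_0)$. If $\Psi>M_0$, then $\Phi>6C_0$. Thus $\Psi'\ge0$ a.e.\ on $\{\Psi>M_0\}$, and the locally absolutely continuous function $\max\{\Psi,M_0\}$ is nondecreasing. Since $\Psi\le2/t+M_0$, letting the later time tend to $1$ shows that
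\begin{equation}\label{3.7}
h_+(t)h_-(t)\le(M_0+2)\,t,\qquad0<t<1.
\end{equation}

Finally, \eqref{3.5} gives $h_\pm(s)\le h_\pm(t)+C_0t\le Ch_\pm(t)$ for $s\le t$. Integrating \eqref{3.4}, we obtain
$$\int_0^tE_\pm\,ds\le\tfrac12h_\pm(t)^2+Cth_\pm(t)\le Ch_\pm(t)^2.$$
Together with \eqref{3.7}, this proves the theorem.
\end{proof}

\begin{rem}\rm
The alternative between (A) and (B) is of the kind used in \cite{cjk}. The function $\Psi$ takes the place of the dyadic iteration in that paper.
\end{rem}

\begin{rem}\rm
In a convex domain of $\rr^n$, \eqref{2.6} gives $\int_0^{r^2}p_s(x)\,ds\ge c(n)|x-x_0|^{2-n}$ for $|x-x_0|\le r$. So Theorem \ref{t3.1} also bounds the original functional of \cite{acf}, restricted to the domain. This bound was proved in \cite{bjr} under the Dini condition.
\end{rem}

\section{Proof of the main results}

We first prove the two monotonicity theorems, and then apply them.

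\begin{proof}[Proof of Theorem \ref{t1.1}]
(i) Put $E_\pm(t)=\int|Du_\pm|^2d\nu_t$. By the Bishop--Gromov and Caccioppoli inequalities, the integrals of $u_\pm^2+|Du_\pm|^2$ over $B(x_0,n)$ grow at most exponentially in $n$. By \eqref{2.6}, $u_\pm\in\mathcal W_t$ for every $t$.

Apply Lemma \ref{l3.3} with $\psi_n=\min\{1,(n+1-d(x_0,\cdot))^+\}$. By \eqref{2.6} again, the corresponding functions $H$, $H'$ and $E$ converge locally uniformly on $(0,\infty)$ as $n\to\infty$, and $\mathcal R\to0$. The terms
$$P_{n,\pm}(t)=-\int Du_\pm\cdot D(\psi_n^2u_\pm p_t)\,d\mu$$
are nonnegative and nondecreasing in $n$, because $u_\pm$ are subharmonic. Hence $H_\pm$ is $C^1$, $E_\pm$ is continuous, and
\begin{equation}\label{4.1}
H_\pm'=2E_\pm+2\sup_nP_{n,\pm}\ge2E_\pm,\qquad2\int_0^tE_\pm\,ds\le H_\pm(t).
\end{equation}
For each $t$, Proposition \ref{p3.1}(i) now provides $\alpha$ such that
\begin{equation}\label{4.2}
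\min\left\{\frac{H_\pm'}{H_\pm},\ \frac{(\rho J_\pm)'}{\rho J_\pm}\right\}\ge\frac{2E_\pm}{H_\pm}\ge\frac{2\Lambda(\pm\alpha)}{\sz}.
\end{equation}
By Lemma \ref{l3.1}, the two right-hand sides add up to at least $4/\sz=(\log\rho^2)'$. This proves (i).

(ii) Let $t$ be the critical point. Then equality holds in the inequalities just used for the function in question. So $\alpha=0$ by Lemma \ref{l3.1}, and
\begin{equation}\label{4.3}
H_\pm(t)=2tE_\pm(t),\qquad H_\pm'(t)=2E_\pm(t).
\end{equation}
For $H_+H_-/\rho^2$ this is immediate. For $J_+J_-$, equality gives $2\int_0^tE_\pm\,ds=H_\pm(t)$, and then \eqref{4.1} forces $H_\pm'=2E_\pm$ on $(0,t]$.

Choose $c>0$ such that $w=u_+-cu_-$ satisfies $\int w\,d\nu_t=0$. Since the pair is disjoint, \eqref{4.3} gives
$$\int w^2d\nu_t=2t\int|Dw|^2d\nu_t.$$
So both inequalities of Lemma \ref{l2.1}(ii) are equalities for $w$. The second one shows that $(T_{t-s}|Dw|)^2(y)=T_{t-s}(|Dw|^2)(y)<\infty$ for some $s<t$ and some $y$. As the heat kernel is positive, $|Dw|$ equals a constant $a>0$ a.e. In particular, $u_+=w^+$ and $u_-=w^-/c$ are locally Lipschitz, and $\mu(\{w=0\})=0$.

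Since $w$ is extremal for the Poincar\'e inequality, $2t\int Dw\cdot D\eta\,d\nu_t=\int w\eta\,d\nu_t$ for all $\eta\in\mathcal W_t$. Take $\eta=\xi/p_t$, with $\xi$ Lipschitz and compactly supported. This gives
$$\Delta w=-\frac{Dw\cdot Dp_t}{p_t}-\frac w{2t}\in L^\infty_\loc(X).$$

By \eqref{4.1} and \eqref{4.3}, $P_{n,\pm}(t)=0$ for all $n$. If $\xi\ge0$ is Lipschitz with compact support in $\{u_\pm>0\}$, then $\xi\le C\psi_n^2u_\pm p_t$ for some $C$ and $n$. Subharmonicity gives
$$0\le-\int Du_\pm\cdot D\xi\,d\mu\le CP_{n,\pm}(t)=0.$$
Thus $\Delta w=0$ on $\{w\ne0\}$, which has full measure. So $w$ is harmonic on $X$. By Theorem \ref{t2.1}, $X=\rr\times Z$ and $w=as$. The heat kernel of the product shows that $w(x_0)=\int w\,d\nu_t=0$. This proves (ii), with $b=a/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
We may assume $M_\pm>0$. Rescale the metric so that $R=1$, which replaces $K$ by $KR^2$, and normalize each function so that $M_\pm=1$. Then Theorem \ref{t3.1} applies. Let $r\le1/4$ and $t=4r^2$. By \eqref{2.6}, $\fint_{B_{2r}}u_\pm^2\,d\mu\le CH_\pm(t)$. So \eqref{2.1} and \eqref{2.2} give
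$$\sup_{B_r}u_\pm+r\left(\fint_{B_r}|Du_\pm|^2d\mu\right)^{1/2}\le C(H_\pm(t)+t^2)^{1/2}.$$
Multiply the two inequalities and use Theorem \ref{t3.1}.
\end{proof}

Two more lemmas are needed for the Lipschitz estimates.

\begin{lem}\label{l4.1}
Let $B$ have radius $r\le\frac18\min\{1,\diam X\}$, and let $w^+\in H^{1,2}_0(B)$. Suppose that for every $k\ge0$ the function $w_k=(w-k)^+$ satisfies
$$\int_B|Dw_k|^2d\mu\le2\kappa^2\mu(\{w>k\})+2f\int_Bw_k\,d\mu.$$
Then $w\le C(N,K)(\kappa r+fr^2)$ in $B$.
\end{lem}

\begin{proof}
This is Stampacchia's iteration. Let $\delta=\kappa r+fr^2$, which we may assume positive, and let $m(k)=\mu(\{w>k\})/\mu(B)$. By \eqref{2.4},
$$\fint_Bw_k\,d\mu\le Cr\,m(k)^{1/2}\left(\fint_B|Dw_k|^2d\mu\right)^{1/2}.$$
Hence $r^2\fint_B|Dw_k|^2d\mu\le C\delta^2m(k)$. Using \eqref{2.4} again, we get
$$m(l)\le\left(\frac{C\delta}{l-k}\right)^{2\vartheta}m(k)^\vartheta,\qquad l>k\ge0.$$
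Take $k_j=A\delta(1-2^{-j})$. If $A=A(N,K)$ is large, induction gives $m(k_j)\le4^{-j\vartheta/(\vartheta-1)}$. So $m(A\delta)=0$.
\end{proof}

\begin{lem}\label{l4.2}
Let $B=B(y_0,1)$, and let $u_\pm\in H^{1,2}(\frac32B)$ be a disjoint pair with $u_\pm\le1$ and $\Delta u_\pm\ge-1$. Suppose that every ball $B'=B(x,r)$ with $x\in B$ and $r\le1/8$ has the following properties.

(a) There is a harmonic function $h$ on $B'$ with $|u_+-h|\le r+\sup_{B'}u_-$.

(b) If $\inf_{B'}u_+>0$, then $|\Delta u_+|\le1$ in $B'$.

\noindent Then $|Du_+|\le C(N,K)$ a.e.\ in $B$.
\end{lem}

\begin{proof}
We claim that there is $C_1=C_1(N,K)\ge4$ such that, for all these balls,
\begin{equation}\label{4.4}
\sup_{\frac12B'}u_+\le C_1\Big(\inf_{\frac12B'}u_++r\Big).
\end{equation}
This is clear if $\sup_{B'}u_+\le r$. Otherwise Theorem \ref{t1.2}, applied in $B(x,1/2)$, gives $\sup_{B'}u_-\le Cr$. Then $|u_+-h|\le Cr$ by (a), and \eqref{4.4} follows from \eqref{2.3} for the nonnegative harmonic function $h+Cr$.

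Let $x\in B$ be a Lebesgue point of $u_+$ with value $m>0$, and take $r=m/(2C_1)\le1/8$. The number $m$ lies between the infimum and the supremum in \eqref{4.4}. Hence
$$r\le u_+\le C_1(2C_1+1)r\quad\text{in }B(x,r/2).$$
By (b) and \eqref{2.5}, $|Du_+|\le C$ a.e.\ in $B(x,r/32)$. Countably many such balls cover almost all of $B\cap\{u_+>0\}$. On $\{u_+=0\}$ we have $Du_+=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
By scaling we may take $R=1$, so that $\diam X\ge1$. Let $B'\subset\subset\Omega$ be a ball of radius $r\le1/8$, and let $h$ be the harmonic replacement of $u$ in $B'$. For $w_k=(u-h-k)^+$, the harmonicity of $h$ gives
$$\int_{B'}\left(|Du|^2-|D(u-w_k)|^2\right)d\mu=\int_{B'}|Dw_k|^2d\mu.$$
Comparing $u$ with $u-w_k$, we see that $u-h$ satisfies the hypothesis of Lemma \ref{l4.1}. The same holds for $h-u$. Thus
\begin{equation}\label{4.5}
\|u-h\|_{L^\infty(B')}\le C(\kappa r+fr^2).
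\end{equation}
Since $h$ is continuous and $r$ can be taken arbitrarily small, the essential oscillation of $u$ vanishes at every point. So $u$ has a continuous representative.

A small perturbation with compact support in $\{u\ne0\}$ does not change the sign of $u$. Minimality therefore gives
\begin{equation}\label{4.6}
|\Delta u|\le f\quad\text{in }\{u\ne0\}.
\end{equation}
Let $\xi\ge0$ be Lipschitz with compact support in $\Omega$, and let $\zeta_\ez(s)=\min\{(s-\ez)^+/\ez,1\}$. Testing \eqref{4.6} with $\xi\zeta_\ez(u)$ gives
$$\int\zeta_\ez(u)\,Du\cdot D\xi\,d\mu\le f\int\xi\,d\mu.$$
Let $\ez\to0$, and argue in the same way for $-u$. We obtain
\begin{equation}\label{4.7}
\Delta u^\pm\ge-f\quad\text{in }\Omega.
\end{equation}

Put $M=\fint_{2B}|u|\,d\mu+\kappa+f$, which we may assume positive. By \eqref{2.1} on the balls $B(x,1/2)$ with $x\in B$, we have $|u|\le CM$ in $\frac32B$. By \eqref{4.5}--\eqref{4.7}, the pair $u^\pm/(CM)$ satisfies the hypotheses of Lemma \ref{l4.2}, in either order, once $C$ is large enough. Hence $|Du|\le CM$ a.e.\ in $B$.
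\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
(i) After rescaling, $u$ is Lipschitz on $B(x_0,1)\subset\subset\Omega$. Put $H_\pm(t)=\int(\psi u^\pm)^2d\nu_t$, with $\psi$ as in Theorem \ref{t3.1}. Since $u(x_0)=0$, \eqref{2.6} gives $H_\pm(t)\le Ct$.

By \eqref{4.7}, Theorem \ref{t3.1} applies to a constant multiple of the pair $u^\pm$. In its proof we now have $S\le C\sqrt t$, so \eqref{3.6} gives $\Phi'\ge-Ct^{-1/2}$. Therefore $\Phi$ has a finite limit at $0$, and so
$$\ell=\lim_{t\to0}t^{-1}\sqrt{H_+(t)H_-(t)}$$
exists.

Let $(Y,u_\infty)$ be a blow-up along $r_j\to0$, and put $u_j=u/r_j$. In $X_j$ we have $|\Delta u_j|\le fr_j$ on $\{u_j\ne0\}$. By Theorem \ref{t2.2}, $u_\infty$ is harmonic in $\{u_\infty\ne0\}$, and $u_j\to u_\infty$ in energy locally in that set. The proof of \eqref{4.7} shows that $u_\infty^\pm$ are subharmonic on $Y$.

The heat kernels converge, and \eqref{2.6} controls their tails uniformly. So $r_j^{-2}H_\pm(r_j^2t)\to T^Y_t((u_\infty^\pm)^2)(y_0)$, and hence
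$$T^Y_t((u_\infty^+)^2)(y_0)\ T^Y_t((u_\infty^-)^2)(y_0)=\ell^2t^2\qquad\text{for all }t>0.$$
If $\ell=0$, then $u_\infty$ does not change sign. If $\ell>0$, Theorem \ref{t1.1}(ii) gives the stated form. The two factors then equal $a^2t$ and $b^2t$, so $ab=\ell$.

(ii) Let $\beta(s)=as^+-bs^-$ and $w_j=\beta^{-1}(u_j)$. Then $w_j\to s$ locally uniformly, and in energy locally in $\{s\ne0\}$. The functions $\xi_j=(1-d(x_0,\cdot)/r_j)^+$ converge in energy to $\xi=(1-d_Y(y_0,\cdot))^+$, since $|D\xi_j|$ is the indicator of the unit ball of $X_j$.

For $|\ez|<1$, compare $u_j$ with $\beta(w_j+\ez\xi_j)$ in the ball of radius $2$ in $X_j$. The term $G$ contributes $O(r_j)$ to the rescaled functional. The other integrands are uniformly bounded. After multiplication by $\mu_j$, they converge weakly away from the closed null set $\{s=0\}\cup\{s+\ez\xi=0\}$. Hence $\Xi(0)\le\Xi(\ez)$, where, with $s_\ez=s+\ez\xi$,
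$$\Xi(\ez)=\int_{B(y_0,2)}\Big(\beta'(s_\ez)^2|Ds_\ez|^2+q_+(x_0)\chi_{\{s_\ez>0\}}+q_-(x_0)\chi_{\{s_\ez<0\}}\Big)d\mu_Y.$$
In the product, $|Ds_\ez|^2=1+2\ez\partial_s\xi+O(\ez^2)$. On the line $\rr\times\{z\}$, the function $s_\ez$ changes sign at $s=-\ez\xi(0,z)+O(\ez^2)$. With $m=\int_Z\xi(0,z)\,d\mu_Z>0$, Fubini's theorem gives
$$0=\Xi'(0)=\left(a^2+q_+(x_0)-b^2-q_-(x_0)\right)m-2a^2m+2b^2m.$$
This is the required identity.

(iii) This is the usual nondegeneracy argument. For $x$ near $x_0$ and small $r$, write $B_r=B(x,r)$ and
$$\theta(r)=r^{-1}\sup_{B_r}u^++fr.$$
Let $0\le\eta\le1$ be a cut-off function with $\eta=1$ on $B_{r/4}$, compact support in $B_{r/2}$ and $|D\eta|\le C/r$. Compare $u$ with $u-\eta u^+$, and use \eqref{2.2} and \eqref{4.7}. This gives
$$q_0\,\mu(\{u>0\}\cap B_{r/4})\le\int_{B_{r/2}}\left(|D((1-\eta)u^+)|^2+2fu^+\right)d\mu\le C\theta(r)^2\mu(B_r).$$
By \eqref{2.1}, there is $C_2\ge1$ such that
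$$\theta(r/8)\le C_2\left(\theta(r)^3/q_0+fr\right).$$
Let $\ez=(q_0/2C_2)^{1/2}$, and take $r$ so small that $C_2fr\le\ez/2$. If $\theta(r)\le\ez$, then $\theta(8^{-k}r)\le\ez$ for all $k$, and so $u^+(x)=0$. Thus $u(x)>0$ implies $\sup_{B_r}u^+\ge\ez r/2$.

Letting $x\to x_0$ within $\{u>0\}$, we see that $u_\infty^+\ne0$ for every blow-up. The same argument applies to $u^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.1}]
The set $\overline U$, with the Euclidean distance and Lebesgue measure, is an $RCD(0,n)$ space, and its Sobolev space is $H^1(U)$. The function $u$ is a local minimizer in the relatively open set $\Omega=\overline U\setminus F$, with $q_+=Q$ and $q_-=G=0$. Apply Theorem \ref{t1.3} with $K=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.2}]
We may assume $\diam X\ge1$. Minimize $\sum_j\int|Du_j|^2d\mu$ over nonnegative $u_j\in H^{1,2}(X)$ with $\|u_j\|_{L^2}=1$ and $u_iu_j=0$ for $i\ne j$. A minimizer exists, since $H^{1,2}(X)$ embeds compactly in $L^2(X)$.

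It suffices to show that every minimizer is Lipschitz. Indeed, the sets $\{u_j>0\}$ are then open, and $u_j\in H^{1,2}_0(\{u_j>0\})$. So they form an optimal partition and the two problems have the same value. The normalized nonnegative eigenfunctions of any optimal partition then form a minimizer.

Let $e_j=\int|Du_j|^2d\mu$. Fix $i$, and set $u_+=u_i$, $u_-=\sum_{j\ne i}u_j$ and $\hat u=u_+-u_-$. We use the variations of \cite{ctv}. Let $\xi\ge0$ be Lipschitz and let $\ez\downarrow0$. Replacing $u_j$ by the normalization of $(u_j-\ez\xi)^+$ gives $\Delta u_j\ge-e_ju_j$. By Moser iteration, each $u_j$ is bounded.

Next take $v_i=(\hat u+\ez\xi)^+$ and $v_j=(u_j-\ez\xi)^+$ for $j\ne i$. These functions are pairwise disjoint, and $v_i-\sum_{j\ne i}v_j=\hat u+\ez\xi$. The numbers
$$Q_j=\int(|Dv_j|^2-e_jv_j^2)\,d\mu$$
tend to $0$, and $\|v_j\|_{L^2}^2=1+O(\ez)$. Minimality says that $\sum_jQ_j/\|v_j\|_{L^2}^2\ge0$, so $\sum_jQ_j\ge-o(\ez)$. On the other hand,
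$$\sum_jQ_j=2\ez\int\Big(D\hat u\cdot D\xi-e_iu_i\xi+\sum_{j\ne i}e_ju_j\xi\Big)d\mu+O(\ez^2).$$
Hence there is a constant $M$ with
$$u_\pm\le M,\qquad\Delta u_\pm\ge-M,\qquad\Delta\hat u\le M.$$

Let $h$ be the harmonic replacement of $u_+$ in a ball $B'$ of radius $r\le1/8$. The functions $u_+-h$ and $h-\hat u-\sup_{B'}u_-$ have Laplacian at least $-M$, and their positive parts lie in $H^{1,2}_0(B')$. By Lemma \ref{l4.1}, both are at most $CMr^2$. Thus
$$|u_+-h|\le CMr^2+\sup_{B'}u_-.$$
If $\inf_{B'}u_+>0$, then $u_+=\hat u$ in $B'$, and so $|\Delta u_+|\le M$ there. Lemma \ref{l4.2}, applied to $u_\pm/(CM)$, shows that $u_i$ is Lipschitz.
\end{proof}

\end{document}
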